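\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Char}{\operatorname{Char}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Operators with a linear characteristic cone]{Surjectivity of differential operators with a linear characteristic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(D)$ be a constant coefficient differential operator whose real characteristic cone is a subspace $Z$ of $\R^n$. By a theorem of Kalmes, $P(D)$ is surjective on $C^\infty(X)$ if the boundary distance of $X$ satisfies the minimum principle in all affine subspaces parallel to $Z^\perp$. We study the converse. The branches at infinity of the zero set of $P$ divide the directions in $Z$ into pure and mixed ones, and we show that surjectivity excludes a failure of the minimum principle in a pure direction. If $Z$ is a hyperplane, the converse holds for all $X$ precisely when every direction is pure. It fails for suitable $P$ whenever $2\leq\dim Z\leq n-1$. In $\R^3$ we characterize surjectivity for every operator with a linear characteristic cone and every open set. The answer depends on the lower order terms.
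\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\C[X_1,\ldots,X_n]$ have degree $m\geq1$ and principal part $P_m$, and let $X\subseteq\R^n$ be open. Malgrange \cite{Malgrange} proved that $P(D)$ is surjective on $C^\infty(X)$ exactly when $X$ is $P$-convex for supports. By \cite[Theorem 10.6.3]{Hoermander} and regularization, this amounts to
\begin{equation}\label{convex}
\dist(\supp v,X^c)=\dist(\supp P(-D)v,X^c),\qquad v\in C_c^\infty(X).
\end{equation}
Geometric descriptions of the sets with this property are rare. They are available in the plane and for the wave operator \cite[Section 10.8]{Hoermander}, and under additional hypotheses for operators of principal type \cite{Persson,Tintarev}.

We are concerned with operators whose characteristic cone $\Char P=\{\xi\in\R^n;\,P_m(\xi)=0\}$ is a linear subspace $Z$, a class which goes back to Zachmanoglou \cite{Zachmanoglou}. Put $W=Z^\perp$ and $d_X(p)=\dist(p,X^c)$, and consider the following minimum principle.
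\begin{itemize}
\item[(M)] For every affine subspace $F$ parallel to $W$ and every non-empty compact $K\subseteq F\cap X$ we have $\min_Kd_X=\min_{\partial_FK}d_X$.
\end{itemize}
Here $\partial_FK$ is the boundary of $K$ in $F$. Kalmes \cite[Theorem 1]{Kalmes} showed that (M) implies $P$-convexity for supports. The converse holds if $\dim Z=1$ \cite[Corollary 5]{Kalmes}, and if $P$ acts along $W$ (\cite{Nakane}, \cite[Theorem 10.8.5]{Hoermander}). The most general result known to us is the recent one of Cia\'s and Kalmes \cite{CiasKalmes}. They prove the converse when $P$ is orthogonally degenerate on $Z$, that is, when there is $w\in W$ with $P_m(w)\neq0$ and $P_m(\tau w+\eta)=P_m(w)\tau^m$ for all $\tau\in\R$, $\eta\in Z$. This covers all semi-elliptic operators, but not, for example, the principal part $\xi_1|\xi|^2$.

It is natural to expect that (M) characterizes $P$-convexity for supports whenever $\Char P$ is a subspace. We show that this is false, and we identify the obstruction. Every failure of (M) has a direction, which is a unit vector $N\in Z$. We call $N$ pure if, roughly speaking, the zero set of $P$ has a branch at the point at infinity defined by $N$ which meets the hyperplane at infinity only along $Z$. Otherwise $N$ is called mixed. The mixed directions lie in a proper algebraic subset of $Z$.

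The article is organized as follows. In section 2 we prove, in every dimension, that on a $P$-convex set (M) cannot fail in a pure direction (Theorem \ref{necessary}). This contains the converses quoted above. It also settles the case where $P_m$ has constant multiplicity along $Z$, with arbitrary lower order terms.

In section 3 we show that this result is sharp when $Z$ is a hyperplane or $P$ is invariant under the orthogonal group of $W$: for each mixed direction there is a $P$-convex set on which (M) fails in that direction (Theorem \ref{sharp}). The proof rests on a uniqueness theorem across characteristic hyperplanes. It is a local relative of the theorem of John \cite{John} (see also \cite{Brodda}) on solutions with bounded support in a slab, with branches at infinity in the role of irreducible factors.

In section 4 we solve the problem completely in $\R^3$. There, for every $P$ with a linear characteristic cone, $P(D)$ is surjective on $C^\infty(X)$ if and only if (M) fails at most in mixed directions (Theorem \ref{three}). For $n\geq4$ we do not obtain a description of all $P$-convex sets when mixed directions are present.

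Our notation follows \cite{Hoermander}. We set $Q(\zeta)=P(i\zeta)$, so that $Q(\partial)=P(-D)$, and by a \emph{solution} we mean a smooth solution of $Q(\partial)u=0$. The form $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\C^n$.

\section{A necessary condition for $P$-convexity}

In this section $Z\neq\{0\}$ is any subspace contained in $\Char P$, and $W=Z^\perp$. Given a unit vector $N\in Z$ we put $Z'=Z\cap N^\perp$ and $\kappa=\dim Z'$. We write $(x,z,t)$ for the point $x+z+tN$, where $x\in W$, $z\in Z'\cong\R^\kappa$ and $t\in\R$.

\begin{definition}
Let $K\subseteq X$ be a compact subset of an affine subspace $F$ parallel to $W$ such that $\min_Kd_X<\min_{\partial_FK}d_X$. If $p\in K$ and $p^*\in X^c$ satisfy $|p-p^*|=\dist(K,X^c)$, then $(p-p^*)/|p-p^*|$ is called a \emph{critical direction} of $X$.
\end{definition}

Such a point $p$ is interior to $K$ in $F$, so critical directions belong to $Z$. Condition (M) says that there are none.

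\begin{definition}\label{pure}
Let $P^h(\zeta,s)=s^mP(\zeta/s)$. A unit vector $N\in Z$ is \emph{pure} if for some $e\in W+iW$ the germ at the origin of
\[(\tau,\theta,s)\mapsto P^h(\tau e+N+\theta,s),\qquad \tau,s\in\C,\ \theta\in Z'+iZ'\cong\C^\kappa,\]
has a holomorphic factor $\Pi$ with $\Pi(\tau,\theta,0)=\tau^\mu$ for some $\mu\geq1$. Otherwise $N$ is \emph{mixed}.
\end{definition}

By the preparation theorem, $\Pi$ can be taken to be a Weierstrass polynomial in $\tau$. Since $Q^h(\zeta,s)=i^mP^h(\zeta,-is)$, we may replace $P$ by $Q$ in the definition. The main result of this section is the following.

\begin{theorem}\label{necessary}
If $X$ is $P$-convex for supports, then no critical direction of $X$ is pure.
\end{theorem}

We first show that pure directions are abundant.

\begin{lemma}\label{criterion}
A unit vector $N\in Z$ is pure in each of the following cases.
\begin{itemize}
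\item[i)] For some $e\in W+iW$ we have $P_m(\tau e+\eta)=\tau^\mu g(\tau,\eta)$, $\eta\in Z$, with a polynomial $g$ such that $g(0,N)\neq0$.
\item[ii)] The order of vanishing of $P_m$ at $N$ is minimal among all points of $Z$.
\item[iii)] $P$ vanishes on $Z$.
\end{itemize}
All mixed directions are zeros of one non-trivial homogeneous polynomial on $Z$.
\end{lemma}

\begin{proof}
In case i) we have $\mu\geq1$, and the restriction of the germ to $s=0$ is $\tau^\mu$ times a unit. Its Weierstrass polynomial is therefore a factor of the required kind.

Write $P_m(\xi+\eta)=\sum_\alpha c_\alpha(\eta)\xi^\alpha$ for $\xi\in W$, $\eta\in Z$, and let $\mu$ be the least $|\alpha|$ with $c_\alpha\not\equiv0$. The order of $P_m$ at $\eta$ is at least $\mu$, with equality if and only if $c_\alpha(\eta)\neq0$ for some $|\alpha|=\mu$. If this holds at $N$, then i) holds for any $e$ with $\sum_{|\alpha|=\mu}c_\alpha(N)e^\alpha\neq0$. This gives ii) and the last assertion. In case iii) take $e=0$ and $\Pi=\tau$.
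\end{proof}

To prove Theorem \ref{necessary} we need solutions supported in a paraboloid. We obtain them by superposing H\"ormander's half space solutions \cite[Theorem 8.6.7]{Hoermander} over complex directions. For other constructions of null solutions, at simple characteristics and at characteristics of constant multiplicity, see \cite{Persson} and \cite{Komatsu}.

Fix $0<\varrho<1$. Let $h$ be holomorphic for $\Re\lambda\geq\lambda_0>0$ with $|h(\lambda)|\leq C\exp(C|\lambda|^{\varrho'})$ for some $\varrho'<\varrho$, and set
\[G[h](w)=\frac1{2\pi i}\int_{\Re\lambda=\lambda_0}e^{\lambda w-\lambda^\varrho}h(\lambda)\,d\lambda,\qquad w\in\R.\]
Since $\Re\lambda^\varrho\geq\cos(\pi\varrho/2)|\lambda|^\varrho$, this function is smooth, and the line of integration may be moved to the right. Hence $G[h]$ vanishes for $w\leq0$. Moreover $G[h]'=G[\lambda h]$, and the Laplace transform of $G[h]$ is $e^{-\lambda^\varrho}h(\lambda)$.

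Now let $h=h(\theta,\lambda)$ also be holomorphic in $\theta\in\C^\kappa$, $|\theta|<r$, with the same bound. For $c>0$ and $t<r^2/(4c)$ we define
\begin{equation}\label{T}
T[h](z,t)=\int_{\R^\kappa}G\big[h(2c(i\sigma-z),\cdot)\big]\big(t-c|z|^2-c|\sigma|^2\big)\,d\sigma .
\end{equation}
The integrand is taken to be zero unless $c|z|^2+c|\sigma|^2\leq t$, in which case $\theta=2c(i\sigma-z)$ satisfies $|\theta|^2\leq4ct<r^2$. Thus $T[h]$ is smooth and supported in $\{t\geq c|z|^2\}$. By the chain rule, applying $\partial_{z_j}-i\partial_{\sigma_j}$ to the integrand has the effect of replacing $h$ by $\lambda\theta_jh$. The $\sigma_j$-derivative integrates to zero, so
\begin{equation}\label{rules}
\partial_tT[h]=T[\lambda h],\qquad \partial_{z_j}T[h]=T[\lambda\theta_jh].
\end{equation}
The Laplace transform of $T[1](0,\cdot)$ is $(\pi/(c\lambda))^{\kappa/2}e^{-\lambda^\varrho}$. It does not decay exponentially, so $0\in\supp T[1]$.

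\begin{proposition}\label{null}
Let $N$ be pure and $c>0$. Then there are $\delta>0$ and a solution $u$ in $\{t<\delta\}$ with $0\in\supp u\subseteq\{t\geq c|z|^2\}$.
\end{proposition}

\begin{proof}
Take $e$ and a Weierstrass polynomial $\Pi$ as in Definition \ref{pure}, applied to $Q$. The non-leading coefficients of $\Pi$ are $O(|s|)$, so its roots $\tau_1(\theta,s),\ldots,\tau_\mu(\theta,s)$ are $O(|s|^{1/\mu})$. The function
\[E(x,\theta,\lambda)=\sum_{j=1}^\mu\exp\big(\lambda\tau_j(\theta,1/\lambda)\langle e,x\rangle\big)\]
is symmetric in the roots. Hence it is holomorphic for $x\in W+iW$, small $|\theta|$ and large $|\lambda|$. It satisfies $|E|\leq\mu\exp(C|x||\lambda|^{1-1/\mu})$ and $Q(\partial_x,\lambda\theta,\lambda)E=0$. Choose $\varrho>1-1/\mu$ and set $u(x,\cdot)=T[E(x,\cdot,\cdot)]$. By \eqref{rules}, $u$ is a solution, and $u(0,\cdot)=\mu T[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
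We cut off the solution just constructed, as in the proof of \cite[Theorem 10.8.1]{Hoermander}. Let $N$ be a pure critical direction, arising from $K$, $p$, $p^*$. After a translation we have $p=0$, $K\subseteq W$ and $p^*=-dN$, where $d=\dist(K,X^c)$. Take $u$ and $\delta\leq d/4$ from Proposition \ref{null} with $c=4/d$. For $c|z|^2\leq t\leq\delta$ we have
\begin{equation}\label{ball}
|z|^2+(t-d/2)^2\leq d^2/4-dt/2 .
\end{equation}
Let $\chi\in C_c^\infty(W)$ be supported in the interior of $K$ and equal to $1$ near $\{x\in K;\,d_X(x)=d\}$. Let $\psi\in C^\infty(\R)$ be $1$ near $(-\infty,0]$ and $0$ on $[\delta/2,\infty)$. Define $v$ by
\[v(x,z,t-d/2)=\chi(x)\psi(t)u(x,z,t).\]
By \eqref{ball}, at every point $(x,z,t-d/2)$ of $\supp v$ the boundary distance is at least $d_X(x)-d/2\geq d/2$. The first inequality is strict if $t>0$. In particular $v\in C_c^\infty(X)$.

At each point of $\supp Q(\partial)v$ we have $t>0$ or $d_X(x)>d$. Hence $\dist(\supp Q(\partial)v,X^c)>d/2$. On the other hand, $-dN/2\in\supp v$ has distance $d/2$ from $p^*$. So \eqref{convex} fails.
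\end{proof}

\begin{corollary}\label{allpure}
Let $\Char P=Z$ be a subspace and let $X\subseteq\R^n$ be open.
\begin{itemize}
\item[a)] If all unit vectors in $Z$ are pure, then $P(D)$ is surjective on $C^\infty(X)$ if and only if \emph{(M)} holds. This applies if $P_m$ vanishes to the same order at all points of $Z\setminus\{0\}$, if $P$ is orthogonally degenerate on $Z$, or if $P$ is homogeneous.
\item[b)] Let the orthogonal group $O(Z)$ act on $\R^n$, fixing $W$ pointwise. If \emph{(M)} holds, then $P(D)$ is surjective on $C^\infty(gX)$ for every $g\in O(Z)$. If \emph{(M)} fails, then $P(D)$ is not surjective on $C^\infty(gX)$ for almost every $g\in O(Z)$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (M) is sufficient by \cite[Theorem 1]{Kalmes}, and it is invariant under $O(Z)$. Part a) now follows from Theorem \ref{necessary} and Lemma \ref{criterion}. If $N$ is a critical direction of $X$, then $gN$ is one of $gX$, and $gN$ is pure for almost all $g$ by Lemma \ref{criterion}. This gives b).
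\end{proof}

\section{Uniqueness across certain characteristic hyperplanes}

We now show that Theorem \ref{necessary} is sharp. For a unit vector $N\in Z$ let
\[X_N=\R^n\setminus\{y\in Z;\,\langle y,N\rangle\leq0\}.\]
Its boundary distance is $(|x|^2+\max(t,0)^2)^{1/2}$. Hence $X_N$ violates (M), and $N$ is a critical direction.

\begin{theorem}\label{sharp}
Let $\Char P=Z$ be a subspace. Assume that $\dim W=1$ or that $P$ is invariant under $O(W)$. Then $X_N$ is $P$-convex for supports if and only if $N$ is mixed. Consequently, the following are equivalent.
\begin{itemize}
\item[i)] For every open $X$, $P(D)$ is surjective on $C^\infty(X)$ if and only if \emph{(M)} holds.
\item[ii)] Every unit vector in $Z$ is pure.
\end{itemize}
\end{theorem}

The theorem will be derived from the following uniqueness result.

\begin{proposition}\label{unique}
Let $P$ be as in Theorem \ref{sharp} and let $N$ be mixed. Let $u$ be a solution in $\{|x|<R,\ t<\delta\}$, where $R,\delta>0$, with $\supp u\subseteq\{t\geq0,\ |z|\leq\rho\}$. Then $u=0$ for $t<\delta'$, for some $\delta'>0$.
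\end{proposition}

We use two standard facts. The first is a consequence of Holmgren's theorem in the form \cite[Theorem 8.6.8]{Hoermander}, and is the basis of \cite[Theorem 1]{Kalmes}. The second follows from the Phragm\'en--Lindel\"of theorem.
\begin{itemize}
\item[(H)] Let $\Char P\subseteq W^\perp$ and let $u\in\mathcal D'(Y)$ satisfy $Q(\partial)u=0$. Then each connected component of $Y\cap(p+W)$ is either contained in $\supp u$ or disjoint from it.
\item[(L)] Let a continuous function on $\R$ vanish near $-\infty$ and grow at most exponentially. If its Laplace transform is $O(e^{-\varepsilon\lambda})$ as $\lambda\to+\infty$, then it vanishes on $(-\infty,\varepsilon)$.
\end{itemize}

Most of the work is done under the following assumption, in which Definition \ref{pure} is used also when $P_m$ does not vanish on $Z$.
\begin{itemize}
\item[(A)] $\dim W=1$, $\kappa\geq1$, $\Char P\subseteq Z$, $P$ is irreducible, and $N$ is mixed.
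\end{itemize}
If $\Char P=Z$ is a hyperplane and $N$ is mixed, then $\kappa\geq1$ by Lemma \ref{criterion}, and every irreducible factor of $P$ satisfies (A).

Assume (A), identify $W$ with $\R$, and always write $s=1/\lambda$. After multiplying $Q$ by a constant,
\[q(\tau,\theta,s)=s^mQ(\tau/s,\theta/s,1/s)\]
is monic of degree $m$ in $\tau$. Its discriminant with respect to $\tau$ is a non-zero polynomial in $(\theta,s)$. Write
\[q(\tau,\theta,0)=\tau^\mu\tilde q(\tau,\theta),\qquad\Delta(\theta)=\tilde q(0,\theta)\not\equiv0 .\]
Here $0\leq\mu<m$, because $N$ is mixed. As $s\to0$, uniformly for $\theta$ in a compact subset of $\{\Delta\neq0\}$, exactly $\mu$ roots of $q(\cdot,\theta,s)$ tend to $0$ and the others stay away from $0$. We call the latter the \emph{large} roots.

Define polynomials $q_j$ by
\[\frac{q(\tau,\theta,s)-q(\xi,\theta,s)}{\tau-\xi}=\sum_{j=0}^{m-1}q_j(\tau,\theta,s)\xi^j.\]
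Let $I\ni0$ be an open interval, and let $v\in C^\infty(I\times\R^{\kappa+1})$ vanish for $(z,t)$ outside a compact set. We put
\begin{align*}
\hat v(x,\theta,\lambda)&=\int v(x,z,t)e^{-\lambda(t+\langle\theta,z\rangle)}\,dz\,dt,\\
A(\tau,\theta,\lambda)&=\sum_{j=0}^{m-1}q_j(\tau,\theta,s)(s\partial_x)^j\hat v(0,\theta,\lambda).
\end{align*}
For fixed $\lambda$, the function $A$ is entire in $(\tau,\theta)$. If the roots of $q(\cdot,\theta,s)$ are simple, Lagrange interpolation gives
\begin{equation}\label{lagrange}
(s\partial_x)^l\hat v(0,\theta,\lambda)=\sum_{q(\tau,\theta,s)=0}\frac{\tau^lA(\tau,\theta,\lambda)}{\partial_\tau q(\tau,\theta,s)},\qquad0\leq l<m.
\end{equation}

\begin{lemma}\label{large}
Assume \emph{(A)}. Let $\theta\in\R^\kappa$ with $\Delta(\theta)\neq0$, and suppose that $t+\langle\theta,z\rangle\geq\varepsilon$ on $\supp Q(\partial)v$. Then $A(\tau,\theta,\lambda)=O(e^{-\varepsilon\lambda})$ at the large roots $\tau$, as $\lambda\to+\infty$.
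\end{lemma}

\begin{proof}
A large root is given by a convergent Puiseux series in $s$. So it extends holomorphically to $\Re\lambda>0$, $|\lambda|$ large, with a limit $\tau_0\neq0$ as $\lambda\to\infty$. Since $P_m(\tau_0,\theta,1)=0$ and $\Char P\subseteq Z$, the number $\tau_0$ is not real.

Put $\Psi(x,\lambda)=\sum_jq_j(\tau,\theta,s)(s\partial_x)^j\hat v(x,\theta,\lambda)$. Then
\[(s\partial_x-\tau)\Psi=s^mF,\qquad F=(Q(\partial)v)^{\wedge}.\]
On a fixed interval $[-R,R]\subseteq I$ we have $|\Psi|\leq Ce^{M\Re\lambda}$ for some $M$, and $|F|\leq Ce^{-\varepsilon\Re\lambda}$. We integrate $\partial_x(e^{-\lambda\tau x}\Psi)=s^{m-1}e^{-\lambda\tau x}F$ from $0$ to $x=\pm R$, with the sign chosen so that $x\Re(\lambda\tau)\geq0$. This yields
\[|\Psi(0,\lambda)|\leq Ce^{M\Re\lambda-R|\Re(\lambda\tau)|}+Ce^{-\varepsilon\Re\lambda}.\]
Let $\varphi<\pi/2$ be close to $\pi/2$. As $\tau_0\notin\R$, we have $R|\Re(\lambda\tau)|\geq(M+\varepsilon)\Re\lambda$ far out on the rays $\arg\lambda=\pm\varphi$. Thus $e^{\varepsilon\lambda}\Psi(0,\lambda)$ is bounded on these rays. It is of exponential type between them, hence bounded there by the Phragm\'en--Lindel\"of theorem. Finally, $\Psi(0,\lambda)=A(\tau,\theta,\lambda)$.
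\end{proof}

The next lemma will carry this decay over to all roots. We need two results from local algebra. Let $\mathcal O$ be a Noetherian local ring of dimension $\nu$ whose completion is a domain. This holds for the local ring of an irreducible analytic germ \cite[Sections 44, 45]{Nagata}.
\begin{itemize}
\item If $g_1,\ldots,g_{\nu-2}$ are non-units, the punctured spectrum of $\mathcal O/(g_1,\ldots,g_{\nu-2})$ is connected. This is Grothendieck's connectedness theorem \cite[Chapter 19]{BrodmannSharp}.
\item If $J$ is an ideal with $\dim\mathcal O/J>0$, then $H^\nu_J(M)=0$ for every finitely generated module $M$. This is the Lichtenbaum--Hartshorne theorem \cite[Theorem 8.2.1]{BrodmannSharp}.
\end{itemize}

\begin{lemma}\label{surface}
Let $(V,o)$ be an irreducible analytic germ of dimension $\nu\geq2$, and let $s$ be holomorphic on $V$ with $s(o)=0$. Let $\gamma\subseteq V$ be an irreducible curve germ such that $\gamma\setminus\{o\}$ consists of smooth points of $V$ where $s\neq0$. Let $B$ be an irreducible component of $\{s=0\}$, and let $Y$ be a proper analytic subgerm of $B$.

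Then the normalization of $V$ contains an irreducible surface germ $S$ with the following properties. It contains the lift of $\gamma$ and an irreducible curve germ $\beta$ which, apart from its base point, lies over $B\setminus Y$. Moreover, there are $a\geq1$ and a holomorphic function $f$ on $S\setminus\beta$ such that $s^af$ is holomorphic on $S$ and $f=1/s$ on the lift of $\gamma$.
\end{lemma}

\begin{proof}
We pass to the normalization, replace $B$ by a component of dimension $\nu-1$ of its preimage, and replace $Y$ by its preimage in that component. So we may assume that $V$ is normal. Then $\operatorname{Sing}V$ and $Y$ have dimension at most $\nu-2$.

Let $g_1,\ldots,g_{\nu-2}$ be generic linear combinations of generators of the ideal of $\gamma$, and let $S$ be their common zero set in $V$. The generators have no common zero outside $\gamma$. By Sard's theorem, the equations $g_j=0$ are therefore transversal to each stratum of a given stratification of $V\setminus\gamma$ compatible with $\operatorname{Sing}V$, $B$ and $Y$. It follows that the germ $S$ meets $\operatorname{Sing}V\cup Y$ at most in $o$, that $S\setminus\gamma$ is a smooth surface, and that $\dim(S\cap B)\leq1$. In fact $\dim(S\cap B)=1$, as only $\nu-2$ equations are imposed. Let $\beta$ be a component of $S\cap B$.

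The differentials $dg_j$ are independent at a generic point of $\gamma$. So $S$ is a surface germ which is smooth outside $o$. By the connectedness theorem, it is irreducible.

Let $\mathcal O$ be the local ring of $S$. Let $J$ and $\mathfrak p$ be the ideals of $\beta$ and $\gamma$, and let $U$ be the complement of $V(J)$ in $\operatorname{Spec}\mathcal O$. By the Lichtenbaum--Hartshorne theorem, $H^1(U,\tilde{\mathfrak p})=H^2_J(\mathfrak p)=0$. Hence every section of $\mathcal O/\mathfrak p$ over $U$ lifts to a section of $\mathcal O$ over $U$. Now $U$ meets $\operatorname{Spec}(\mathcal O/\mathfrak p)$ only in the generic point, so $1/s$ is such a section. Let $f$ be a lift. For each $g\in J$ there is $a$ with $g^af\in\mathcal O$. Applying this to generators of $J$ and to $s\in J$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
We first prove the assertion under assumption (A). Let $v=\psi(t)u$, where $\psi=1$ for $t\leq\delta/2$ and $\psi=0$ for $t\geq3\delta/4$. For real $\lambda\geq1$ and bounded $\tau,\theta$ we have
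\begin{equation}\label{trivial}
|A(\tau,\theta,\lambda)|\leq Ce^{\rho|\theta|\lambda}.
\end{equation}

\emph{Step 1.} We claim that there is $r_1>0$ with the following property. For every compact $K\subseteq\{\theta\in\C^\kappa;\,|\theta|<r_1,\ \Delta(\theta)\neq0\}$ and all sufficiently large real $\lambda$,
\begin{equation}\label{decay}
|A(\tau,\theta,\lambda)|\leq e^{-\delta\lambda/3}\quad\text{if $\theta\in K$ and $\tau$ is a large root.}
\end{equation}

Let $\varphi_\lambda(\theta)$ be the maximum of $\lambda^{-1}\log|A(\tau,\theta,\lambda)|$ over the large roots. On each relatively compact open subset of $\{\Delta\neq0\}$ this function is defined and plurisubharmonic for large $\lambda$. Indeed, the values of $A$ at the large roots are the zeros of a monic polynomial with holomorphic coefficients.

As $j\to\infty$, the upper regularizations $\Phi_j=(\sup_{\lambda\geq j}\varphi_\lambda)^*$ decrease to a plurisubharmonic function $\Phi$, possibly $\equiv-\infty$. By \eqref{trivial} we have $\Phi\leq\rho|\theta|$, so $\Phi$ extends plurisubharmonically across $\{\Delta=0\}$. By the theorem of Bedford and Taylor that negligible sets are pluripolar \cite{BedfordTaylor}, $\Phi=\limsup_\lambda\varphi_\lambda$ outside a pluripolar set. Such a set meets $\R^\kappa$ in a null set. Hence Lemma \ref{large} gives
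\[\Phi(\theta)\leq-\delta/2+\rho|\theta|\quad\text{for almost every }\theta\in\R^\kappa.\]
For almost every real $\omega$, the subharmonic function $\zeta\mapsto\Phi(\zeta\omega)$ thus obeys this bound almost everywhere on the real axis. The Poisson inequality in small half discs and the sub-mean value property yield $\Phi(0)\leq-\delta/2$. By upper semicontinuity, $\Phi<-\delta/3$ in a ball $|\theta|<r_1$. Since the $\Phi_j$ are upper semicontinuous and decrease, $\Phi_j<-\delta/3$ on $K$ for large $j$. This proves \eqref{decay}.

\emph{Step 2.} Fix $\omega\in\C^\kappa$ such that the discriminant of $q(\cdot,s\omega,s)$ does not vanish identically in $s$. This excludes only a proper algebraic set. Let $\tau(s)$, for small $s>0$, be a continuous root of $q(\cdot,s\omega,s)$. We claim that $A(\tau(s),s\omega,\lambda)$ decays exponentially as $\lambda\to+\infty$.

The points $(\tau(s),s\omega,s)$ lie on an irreducible curve germ $\gamma$ at a point $o=(\tau_0,0,0)$, and $\partial_\tau q\neq0$ on $\gamma\setminus\{o\}$. Let $V$ be the irreducible component of the germ of $\{q=0\}$ at $o$ which contains $\gamma$. Then $V\cap\{s=0\}$ has a component $B$ on which $\tau\not\equiv0$. This is clear if $\tau_0\neq0$. If $\tau_0=0$ and there were no such component, the Weierstrass polynomial of $V$ would be a power of $\tau$ at $s=0$, and $N$ would be pure.

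Since $B$ projects onto a neighborhood of $\theta=0$, the set $Y=B\cap\{\tau\Delta(\theta)=0\}$ is a proper subgerm of $B$. Take $S,\beta,f,a$ from Lemma \ref{surface}. The map $(\theta,s)$ is finite on $S$, and we choose a small representative on which it is proper.

Fix a small $r<r_1$. For small $s>0$, the part of $S$ with this value of $s$ and with $|\theta|\leq r$ is a compact piece of an analytic curve. It contains the point over $(\tau(s),s\omega,s)$, and its boundary lies in $\{|\theta|=r\}$. As $s\to0$, this boundary approaches $S\cap\{s=0,\ |\theta|=r\}$. The latter is the disjoint union of the compact set $\Gamma_1=\beta\cap\{|\theta|=r\}$ and a compact set $\Gamma_2$.

On $\Gamma_1$ we have $\tau\Delta(\theta)\neq0$. So at the boundary points near $\Gamma_1$ the estimate \eqref{decay} applies, and $|f|\leq C\lambda^a$. Near $\Gamma_2$ we have \eqref{trivial} and $|f|\leq C$. For $M\in\mathbb N$, the maximum principle for $f^MA$ gives
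\[\lambda^M|A(\tau(s),s\omega,\lambda)|\leq C^{M+1}\max\big(\lambda^{aM}e^{-\delta\lambda/3},\,e^{\rho r\lambda}\big),\]
with $C$ independent of $M$ and $\lambda$. Choose $M=\lfloor\delta\lambda/(3a\log\lambda)\rfloor$. Then $\lambda^{aM}\leq e^{\delta\lambda/3}$ and $C^{M+1}=e^{o(\lambda)}$, so
\[\limsup_{\lambda\to\infty}\lambda^{-1}\log|A(\tau(s),s\omega,\lambda)|\leq\rho r-\frac{\delta}{3a}.\]
The integer $a$ does not depend on $r$, so the right-hand side is negative for small $r$.

\emph{Step 3.} For $\omega$ as in Step 2, the denominators in \eqref{lagrange} with $\theta=s\omega$ are bounded below by a power of $s$. Hence
\[\hat v(0,s\omega,\lambda)=\int\psi(t)U(\omega,t)e^{-\lambda t}dt,\qquad U(\omega,t)=\int u(0,z,t)e^{-\langle\omega,z\rangle}dz,\]
decays exponentially. By (L), $U(\omega,t)=0$ for $t\leq1/j$, with some integer $j$ depending on $\omega$. By Baire's theorem, one $j$ serves on a non-empty open set of $\omega$. Since $U$ is entire in $\omega$, we get $u(0,z,t)=0$ for $t\leq1/j$.

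The same holds with any $x$, $|x|<R$, in place of $0$. By Baire's theorem again, one $j$ serves on a non-empty open set of $x$. Now (H) finishes the proof under assumption (A).

\emph{Step 4.} Let $\dim W=1$. If $Q=Q_1Q_2$, then $Q_2(\partial)u$ is annihilated by $Q_1(\partial)$ and has the same support property as $u$. So the assertion follows by induction on the number of irreducible factors.

Finally, let $P$ be invariant under $O(W)$, so that $Q(\xi+\eta)=Q_0(\langle\xi,\xi\rangle,\eta)$ with a polynomial $Q_0$. The polynomial $Q_0(\tau^2,\eta)$ on $\R\times Z$ has characteristic cone $Z$, and $N$ is mixed for it. In $\{|y|+|x|<R\}$, $y\in\R$, solve the wave equation
\[\partial_y^2w=\Delta_xw,\qquad w|_{y=0}=u,\quad\partial_yw|_{y=0}=0,\]
with $(z,t)$ as parameters. By uniqueness for the wave equation, $w$ is supported in $\{t\geq0,\ |z|\leq\rho\}$ and $Q_0(\Delta_x,\partial_z,\partial_t)w=0$. Therefore $Q_0(\partial_y^2,\partial_z,\partial_t)w=0$. The case $\dim W=1$, applied to $w|_{x=0}$, shows that $u(0,z,t)=0$ for small $t$. We conclude as in the second paragraph of Step 3.
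\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $N$ is pure, then $X_N$ is not $P$-convex by Theorem \ref{necessary}. Let $N$ be mixed, and suppose that some $v\in C_c^\infty(X_N)$ satisfies
\[d=\dist(\supp v,X_N^c)<d'=\dist(\supp Q(\partial)v,X_N^c).\]
Let $(x_0,z_0,t_0)\in\supp v$ have boundary distance $d$. The segment from this point to $(0,z_0,t_0)$ avoids $\supp Q(\partial)v$, so by (H) it lies in $\supp v$. By the minimality of $d$ we get $x_0=0$ and $t_0=d$.

Choose $R,\delta>0$ with $R^2+(d+\delta)^2<d'^2$. Then $v$ is a solution in $\{|x|<R,\ t<d+\delta\}$. Its support avoids $\{x=0,\ t<d\}$, so by (H) it vanishes for $|x|<R$, $t<d$. Proposition \ref{unique} now shows that $(0,z_0,d)\notin\supp v$, a contradiction.

The equivalence of i) and ii) follows from this and Corollary \ref{allpure}.
\end{proof}

\begin{corollary}\label{examples}
\leavevmode
\begin{itemize}
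\item[a)] For every subspace $Z$ with $2\leq\dim Z\leq n-1$ there are $P$ with $\Char P=Z$ and an open set $X$ violating \emph{(M)} such that $P(D)$ is surjective on $C^\infty(X)$, while $P_m(D)$ is not.
\item[b)] Let $\Char P_m=Z$ be a hyperplane. Then \emph{(M)} characterizes $P$-convexity for supports for all $P$ with principal part $P_m$ if and only if $P_m$ vanishes to the same order at all points of $Z\setminus\{0\}$.
\end{itemize}
\end{corollary}

\begin{proof}
a) Fix a unit vector $N\in Z$. For $\xi\in W$, $\theta\in Z'$, $\lambda\in\R$ put
\[P(\xi+\theta+\lambda N)=|\xi|^2(|\xi|^2+|\theta|^2)+\lambda^3.\]
With $c=\langle e,e\rangle$, the germ in Definition \ref{pure} is $c\tau^2(c\tau^2+\langle\theta,\theta\rangle)+s$. It is irreducible because of the term $s$. Its restriction to $s=0$ is not a unit times a power of $\tau$. So $N$ is mixed, and $X=X_N$ has the stated properties by Theorem \ref{sharp} and Corollary \ref{allpure}.

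b) Sufficiency is contained in Corollary \ref{allpure}. Write $P_m(\tau e+\eta)=\tau^\mu g(\tau,\eta)$, where $e$ spans $W$ and $\tau$ does not divide $g$. If the order of vanishing is not constant, then $g(0,N)=0$ for some unit vector $N\in Z$. For $P(\zeta)=P_m(\zeta)+\langle\zeta,N\rangle^{m-1}$ the germ is $\tau^\mu g(\tau,N+\theta)+s$. As in a), $N$ is mixed, and Theorem \ref{sharp} applies.
\end{proof}

\section{Surjectivity of differential operators in three variables}

In $\R^3$ the necessary condition of Theorem \ref{necessary} is also sufficient.

\begin{theorem}\label{three}
Let $P\in\C[X_1,X_2,X_3]$ be non-constant such that $\Char P$ is a subspace, and let $X\subseteq\R^3$ be open. Then the following are equivalent.
\begin{itemize}
\item[i)] $P(D)$ is surjective on $C^\infty(X)$.
\item[ii)] Every critical direction of $X$ is mixed.
\end{itemize}
\end{theorem}

For $\dim Z\leq1$ there are no mixed directions, and the theorem is contained in \cite{Kalmes}. So let $\dim Z=2$, that is, $\kappa=1$. By Lemma \ref{criterion} the set $\Sigma$ of mixed directions is finite.

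Proposition \ref{unique} concerns solutions in a straight slab, whereas the boundary of $X$ may force us to follow a curve. We bridge this gap by extending solutions in the variable $x$, after a smoothing in $(z,t)$.

Assume (A). Choose $0<r\leq1$, $c_0>0$ and $\nu\in\mathbb N_0$ such that $|\Delta(\theta)|\geq c_0|\theta|^\nu$ for $|\theta|\leq r$. Put $\alpha=1/(2m(\nu+1))$, fix $\varrho\in(1-\alpha,1)$, and take $c=1$ in \eqref{T}. The function $k=T[1]$ is smooth on $\R^2$, and $0\in\supp k\subseteq\{t\geq z^2\}$.

Below, $*$ denotes convolution in $(z,t)$. If $u$ vanishes for $t\leq0$, then $(k*u)(x,z,t)$ involves only the values $u(x,z',t')$ with $0\leq t'\leq t$ and $|z-z'|\leq\sqrt t$. We call a function \emph{one-sided} if it vanishes for $t\leq0$ and for all sufficiently negative $z$, uniformly in the other variables.

\begin{lemma}\label{extension}
Assume \emph{(A)} and $\kappa=1$. Let $I$ be an open interval, let $u$ be a one-sided solution in $I\times(-\infty,b)\times(-\infty,\delta)$ with $\delta>0$, and let $b'<b$. Then there are $\delta'>0$ and a one-sided solution $U$ in $\R\times(-\infty,b')\times(-\infty,\delta')$ with $U=k*u$ for $x\in I$.
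\end{lemma}

\begin{proof}
After a translation we may assume that $0\in I$, that $u=0$ for $z\leq0$, and that $b'>0$. Fix $b_1\in(b',b)$. We will build $U$ from the Cauchy data of $u$ at $x=0$, using only the roots which are not large.

\emph{Step 1: symbols.} Let $\Omega=\{\Re\lambda\geq\lambda_0,\ |s|^\alpha\leq|\theta|\leq r\}$ with $\lambda_0$ large. On $\Omega$, for $|\tau|\leq|s|^{1/(2m)}$, we have $|\tilde q(\tau,\theta)|\geq\frac{c_0}2|s|^{\alpha\nu}$, since $\alpha\nu<1/(2m)$. Moreover $\mu/(2m)+\alpha\nu<1$. Hence $|q|\geq|s|$ on the circle $|\tau|=|s|^{1/(2m)}$, and by Rouch\'e's theorem this circle encloses exactly $\mu$ roots of $q$. The functions
\[E_j(x,\theta,\lambda)=\frac1{2\pi i}\oint_{|\tau|=|s|^{1/(2m)}}e^{\lambda\tau x}\frac{q_j(\tau,\theta,s)}{q(\tau,\theta,s)}\,d\tau\]
satisfy $Q(\partial_x,\lambda\theta,\lambda)E_j=0$. Together with their $x$-derivatives they belong, locally uniformly in $x\in\R$, to the class of functions $h$ which are holomorphic near $\Omega$ and bounded on $\Omega$ by some $M(\lambda)=C\exp(C|\lambda|^{1-\alpha})$.

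\emph{Step 2: kernels.} Expand such a function as $h=\sum_{j\in\mathbb Z}h_j(\lambda)\theta^j$. For $j\geq0$, Cauchy's estimates give $|h_j|\leq M(\lambda)r^{-j}$ and $|h_{-j}|\leq M(\lambda)|\lambda|^{-\alpha j}$. For $t<r^2/4$ we define
\[\tilde T[h]=\sum_{j\in\mathbb Z}\partial_z^jT[\lambda^{-j}h_j],\]
where $\partial_z^{-1}$ means integration from $-\infty$.

For $j\geq0$, the $j$-th term equals $T[\theta^jh_j]$ by \eqref{rules}, and is $O((2\sqrt t/r)^j)$ by \eqref{T}. For $j\geq1$, the function $T[\lambda^jh_{-j}]$ is supported in $z\geq-1$. So the term with index $-j$ is bounded by
\[C\frac{(1+|z|)^j}{j!}\int_{\Re\lambda=\lambda_0}|e^{-\lambda^\varrho}|M(\lambda)|\lambda|^{(1-\alpha)j}\,|d\lambda| .\]
The sum of these bounds is finite because $\varrho>1-\alpha$. Thus the series converges locally uniformly. Termwise differentiation gives
\[\partial_t\tilde T[h]=\tilde T[\lambda h],\qquad\partial_z\tilde T[h]=\tilde T[\lambda\theta h],\]
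so $\tilde T[h]$ is smooth. It is supported in $\{t\geq0,\ z\geq-\sqrt t\}$, and $\tilde T[1]=k$.

Consider the Radon transform $R_\theta f(w)=\int f(z,w-\theta z)\,dz$ for $0<\theta<r/8$ and $w<r^2/32$. The line of integration meets $\{t\geq0,\ z\geq-\sqrt t\}$ in a compact set on which $t\leq r^2/16$. We have $R_\theta\partial_z=\theta R_\theta\partial_t$. For $h$ independent of $\theta$, completing the square in \eqref{T} gives $R_\theta T[h](w)=\pi G[h/\lambda](w+\theta^2/4)$. We sum over $j$, with the line of integration in $G$ moved so far to the right that $|\lambda|^{-\alpha}\leq\theta/2$. This yields, for general $h$,
\begin{equation}\label{radon}
R_\theta\tilde T[h](w)=\pi G[h(\theta,\cdot)/\lambda](w+\theta^2/4).
\end{equation}

\emph{Step 3: the extension.} Multiply $u$ by a cut-off function of $(z,t)$ to obtain $v$ which equals $u$ for $z\leq b_1$, $t\leq\delta/2$ and vanishes outside a compact subset of $\{z\geq0,\ t\geq0\}$. Put
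\[U(x,\cdot)=\sum_{j=0}^{m-1}\tilde T[\lambda^{-j}E_j(x,\cdot,\cdot)]*\partial_x^jv(0,\cdot).\]
By Steps 1 and 2, this is a one-sided solution in $\{t<r^2/4\}$. For $0\leq l<m$ let $D_l=\partial_x^l(k*v-U)|_{x=0}$.

Let $\theta>0$ be small. By \eqref{radon}, $R_\theta D_l$ agrees for $w<r^2/32$ with a function as in (L) whose Laplace transform is
\[\frac\pi\lambda e^{\lambda\theta^2/4-\lambda^\varrho}\Big(\partial_x^l\hat v(0,\theta,\lambda)-\frac1{2\pi i}\oint_{|\tau|=|s|^{1/(2m)}}\frac{(\lambda\tau)^lA(\tau,\theta,\lambda)}{q(\tau,\theta,s)}\,d\tau\Big).\]
For all but finitely many $\theta$, the roots of $q$ are simple for large $\lambda$, and $1/\partial_\tau q$ grows at most polynomially at them. By \eqref{lagrange}, the bracket is then the sum of $(\lambda\tau)^lA/\partial_\tau q$ over the large roots.

If $\theta b_1\leq\delta/2$, we have $t+\theta z\geq\theta b_1$ on $\supp Q(\partial)v$. Lemma \ref{large}, (L) and continuity in $\theta$ now show that, for some $\theta_0>0$,
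\[R_\theta D_l(w)=0\quad\text{if }0<\theta<\theta_0,\ w<\theta b_1-\theta^2/4 .\]
We conclude with the usual moment argument for the Radon transform (cf.\ \cite{Strichartz}). From $\partial_\theta R_\theta(z^jD_l)=-\partial_wR_\theta(z^{j+1}D_l)$ it follows inductively that $R_\theta(z^jD_l)$ vanishes on the same open set for all $j$. On each of the lines in question $D_l$ has compact support. Hence $D_l=0$ where $t+\theta z<\theta b_1-\theta^2/4$.

Fix $\theta<\min(\theta_0,b_1-b')$. For small $\delta'>0$, the region just described contains $\{z<b',\ t<\delta'\}$, and there $k*v=k*u$. So on this set $U-k*u$ is a solution with zero Cauchy data at $x=0$. It vanishes by Holmgren's theorem and (H).
\end{proof}

\begin{proposition}\label{curved}
Let $n=3$, let $\Char P=Z$ be a plane, and let $N$ be mixed. Let $\Gamma=\{(g(z),z,0);\,a\leq z\leq b\}$ with $g$ continuous. Suppose that $u$ is a solution near $\Gamma$ which vanishes for $t\leq0$ and near both end points of $\Gamma$. Then $u$ vanishes near $\Gamma$.
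\end{proposition}

\begin{proof}
Treating one irreducible factor after the other, we may assume (A). We extend $u$ by zero for $t\leq0$. Choose $a=z_0<\ldots<z_l=b$ and open intervals $I_j\supseteq g([z_{j-1},z_j])$ such that $u$ is a solution in the boxes
\[B_j=I_j\times(z_{j-1}-\eta,z_j+\eta)\times(-\infty,\eta),\qquad1\leq j\leq l.\]
Here $\eta>0$ is small and will be decreased finitely many times. By (H), $u$ vanishes in $B_1\cap\{z<a+\eta\}$ and in $B_l\cap\{z>b-\eta\}$. The same statements hold for $u_j=k*\cdots*k*u$, with $j$ factors $k$.

We construct one-sided solutions $U_j$ in $\R\times(-\infty,z_j+\eta)\times(-\infty,\eta)$ with $U_j=u_j$ on $B_1,\ldots,B_j$. For $j=1$, extend $u|_{B_1}$ by zero for $z\leq a$ and apply Lemma \ref{extension}.

Suppose that $U_{j-1}$ is given. For $|z-z_{j-1}|<\eta$ it agrees with $u_{j-1}$ when $x\in I_{j-1}\cap I_j\neq\emptyset$, and hence by (H) when $x\in I_j$. So $U_{j-1}$ and $u_{j-1}|_{B_j}$ together define a one-sided solution in $I_j\times(-\infty,z_j+\eta)\times(-\infty,\eta)$. Lemma \ref{extension} gives $U_j$, which equals $u_j$ on $B_j$. For $z<z_{j-1}+\eta$ it equals $k*U_{j-1}$, first for $x\in I_j$ and then by (H) for all $x$. Thus $U_j=u_j$ on the earlier boxes as well.

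By (H), $U_l$ vanishes for $z>b-\eta$, and we extend it by zero to all larger $z$. Proposition \ref{unique}, which was proved under assumption (A), shows that $U_l=0$ for small $t$. Hence $u_l=0$ near $\Gamma$.

It remains to remove the smoothing. Suppose that $\Gamma$ meets $\supp u$, and let $z=0$ be the first parameter for which this happens. Take a small interval $I\ni g(0)$ and then a small $\eta>0$. The point $(g(-\eta),-\eta,0)$ is not in $\supp u$. By (H), $u$ vanishes for $x\in I$, $z$ near $-\eta$ and small $t$.

For $x\in I$ we can therefore cut off $u(x,\cdot)$ to a function $f\in C_c^\infty(\R^2)$, supported in $\{z\geq-\eta,\ t\geq0\}$, which equals $u(x,\cdot)$ for $|z|\leq\eta$ and small $t$. Let $k_0$ be a compactly supported cut-off of $k$ which equals $k$ for $t\leq1$, and let $f_l=k_0*\cdots*k_0*f$, with $l$ factors $k_0$. Since $u_l=0$ near $\Gamma$, we have $f_l=0$ in $\{z<\eta/2,\ t<\delta'\}$ for some $\delta'>0$. Moreover $\supp f_l\subseteq\{t\geq0,\ z\geq-C\}$, and $\delta'$ and $C$ do not depend on $x$.

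So for small $\theta>0$ we have $t+\theta z\geq\theta\eta/2$ on $\supp f_l$. As $0\in\supp k_0$, the theorem of supports \cite[Theorem 4.3.3]{Hoermander} gives the same inequality on $\supp f$. Hence $u$ vanishes near $(g(0),0,0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Theorem \ref{necessary}, i) implies ii). Assume ii). For a non-empty compact set $E\subseteq X$, let $\mathcal D(E)$ be the set of all $(p-p^*)/|p-p^*|$ with $p\in E$, $p^*\in X^c$ and $|p-p^*|=\dist(E,X^c)$.

The Lipschitz function $y\mapsto\dist(E+y,X^c)$ is differentiable almost everywhere. At a small $y$ where it is differentiable, its gradient is the only element of $\mathcal D(E+y)$, since each function $y'\mapsto|p+y'-p^*|$ majorizes it. Suppose that $\mathcal D(E)=\{N\}$ and that $\mathcal D(E+y)\subseteq\Sigma$ for all small $y$. By compactness and the finiteness of $\Sigma$, we then have $\mathcal D(E+y)=\{N\}$ for small $y$. Therefore
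\begin{equation}\label{flat}
\dist(E+y,X^c)=\dist(E,X^c)+\langle y,N\rangle\quad\text{for small }y.
\end{equation}

Now suppose that \eqref{convex} fails for some $v\in C_c^\infty(X)$. Put $L=\supp v$, and choose $d'$ with
\[d=\dist(L,X^c)<d'<\dist(\supp Q(\partial)v,X^c).\]
Let $C=\{p\in L;\,d_X(p)=d\}$. For $p\in C$, let $K_p$ be the closure of the component of $p$ in $(p+W)\cap\{d_X<d'\}$. It avoids $\supp Q(\partial)v$, so it lies in $L$ by (H). Thus $K_p$ is a compact segment with $p$ in its interior, on which $d_X$ has minimum $d$, while $d_X=d'$ at the end points.

It follows that the elements of $\mathcal D(L)$ are critical directions, so $\mathcal D(L)\subseteq\Sigma$. The same argument applies to all small translates of $v$. Replacing $v$ by a suitable one, we may assume that $\mathcal D(L)=\{N\}$. Then \eqref{flat} holds for $E=L$. It also holds for $E=K_p$, because $\mathcal D(K_p)=\{N\}$ and small translates of $K_p$ still violate (M).

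We use the coordinates $(x,z,t)$ associated with $N$, with origin at a point $p_0\in C$. Put $C_0=C\cap\{t=0\}$. Let $O$ be the set of those points of the plane $\{t=0\}$ near which $v$ is a solution and vanishes for $t\leq0$. If $p\in C_0$ and $p'\in L$ is close to $p$, then $p\in L+p-p'$, so \eqref{flat} gives
\[d\geq\dist(L+p-p',X^c)=d+\langle p-p',N\rangle.\]
Hence $t\geq0$ on $L$ near $p$, and by (H) also near $K_p$. Let $e_z$ be the unit vector in the $z$-direction. We conclude that there is $\varepsilon_p>0$ such that the rectangle $K_p+[-\varepsilon_p,\varepsilon_p]e_z$ lies in $O$. By \eqref{flat} we may also assume that $\dist(K_p+\varepsilon_pe_z,X^c)=d$. By (H), the segment $K_p+\varepsilon_pe_z$ is then either disjoint from $L$, or it lies in $L$ and contains a point of $C_0$.

Call a point \emph{reachable} if it is the end point of a continuous graph $\{(g(z),z,0);\,0\leq z\leq b\}\subseteq O$, $b\geq0$, which starts at $p_0$. Let $b^*$ be the supremum of $z$ over the reachable points of $C_0$. By compactness there is $p\in C_0$ with $z$-coordinate $b^*$ which is a limit of reachable points of $C_0$. One of these lies in the rectangle belonging to $p$. So all points of $K_p+\varepsilon_pe_z$ are reachable. By the definition of $b^*$, none of them is in $C_0$, and hence none is in $L$.

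We argue in the same way for $z\leq0$. This produces a continuous graph $\Gamma\subseteq O$ through $p_0$ whose end points are not in $L$. By Proposition \ref{curved} we get $p_0\notin L$, a contradiction.
\end{proof}

\begin{remark}
a) Consider $P(D)=\partial_1(\partial_1+i\partial_2)-\partial_3$, for which $Z=\{\xi_1=0\}$. By Lemma \ref{criterion} and the argument in Corollary \ref{examples}, the mixed directions are exactly $\pm e_3$. So $P(D)$ is surjective on $C^\infty(X)$ if and only if $X$ has no critical directions other than $\pm e_3$. In contrast, $\partial_1(\partial_1+i\partial_2)$ is surjective only if $X$ has no critical directions at all. The set $\R^3\setminus\{x_1=0,\ x_3\leq0\}$ distinguishes the two operators.

b) We do not know whether Theorem \ref{three} holds for $n\geq4$, even when $\Char P$ is a hyperplane. Theorem \ref{necessary} gives one implication in every dimension. Our proof of the other uses that the set of mixed directions is finite and that $z$ is a single variable.
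\end{remark}

\end{document}
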